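\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\eps{\varepsilon}
\newcommand\call{\mathcal L}
\newcommand\calo{\mathcal O}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\mult}{mult}
\newcommand\step[1]{\par\medskip\noindent\textbf{#1}\\}

\begin{document}

\title{Linear generation of effective cycles on blown up projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

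\begin{abstract}
Coskun, Lesieutre and Ottem studied the number of very general points of $\P^n$ that can be blown up before the cone of effective $k$-cycles ceases to be generated by linear spaces. Their lower bound is linear in $n$ and their upper bound has order $2^n$. We show that for $k=3$ this number is $4^{n/3}$, and for $k=2$ it is $3^{n/2}$, in both cases up to an exponentially small relative error. For every other fixed $k$ we place it between $(1+1/k)^n$ and $(k+1)^{n/k}$, up to the same error. The proofs rest on a nefness criterion for blow ups along secant linear spaces, which reaches the volume bound even for far fewer than $2^n$ points.

\medskip
\noindent\textbf{Keywords}\enspace effective cycles, linear generation, very general points, nef divisors

\noindent\textbf{Mathematics Subject Classification}\enspace 14C25 $\cdot$ 14C20 $\cdot$ 14C17 $\cdot$ 14N20
\end{abstract}

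\section{Introduction}

Let $X^n_r$ be the blow up of $\P^n$ at very general points $p_1,\ldots,p_r$ and let $1\leq k\leq n-1$. The simplest $k$-dimensional subvarieties of $X^n_r$ are the linear ones. Coskun, Lesieutre and Ottem investigated in \cite{CLO} when these account for all effective classes.

\begin{definition}[Linear generation]
The cone of pseudoeffective $k$-cycles on $X^n_r$ is \emph{linearly generated} if it is spanned by the classes of $k$-planes in the exceptional divisors and of strict transforms of $k$-planes in $\P^n$.
\end{definition}

This property is governed by a single number.

\begin{definition}[Multiplicity ratio]
The \emph{$k$-th multiplicity ratio} of $r$ very general points in $\P^n$ is
$$\sigma_k(n,r)=\sup_V\frac{\sum_{i=1}^r\mult_{p_i}V}{\deg V},$$
where $V$ runs over the $k$-dimensional subvarieties of $\P^n$.
\end{definition}

Thus $\sigma_1(n,r)$ is the reciprocal of the multipoint Seshadri constant. The ratio $\sigma_k(n,r)$ is non-decreasing in $r$, and $k$-planes show that it is at least $k+1$ once $r\geq k+1$.

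\begin{remark}\label{rem:ratio}
Linear generation is equivalent to $\sigma_k(n,r)\leq k+1$. The inequality is necessary, because a $k$-plane contains at most $k+1$ of the points. If it holds, then for every $V$ the vector $(\mult_{p_i}V/\deg V)_i$ lies in the polytope
$$\Big\{x\in[0,1]^r:\ \sum x_i\leq k+1\Big\}.$$
The vertices of this polytope have entries $0$ and $1$, so they come from $k$-planes.
\end{remark}

\begin{problem}\label{prob}
Find the largest number $r=\ell_k(n)$ for which the cone of pseudoeffective $k$-cycles on $X^n_r$ is linearly generated.
\end{problem}

For curves the answer is $\ell_1(n)=2^n$, see \cite[Proposition 4.1]{CLO}, and for divisors it is $\ell_{n-1}(n)=n+2$. In between, \cite{CLO} gives
\begin{equation}\label{eq:CLO}
2n-k+1\leq \ell_k(n)<2^{n-k+1}+k,
\end{equation}
with refinements in special cases. The upper bound comes from cones over curves.

Multipoint Seshadri constants are now known to be maximal for sufficiently many points, by the work of OpenAI \cite{OAI}. In $\P^n$ it is enough to have $r\geq 3^n$, see Ito \cite{Ito}. Laface and Ugaglia \cite{LU} used maximality to answer several questions from \cite{CLO} on the polyhedrality of cones of cycles. Problem \ref{prob} lies in a different range. For $r<2^n$ the Seshadri constant is computed by a line through two points, and the divisor predicted by the volume is not nef.

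Here we solve Problem \ref{prob} asymptotically for threefolds and for surfaces.

\begin{theorem}\label{thm:sharp}
There is a constant $c>0$ such that, as $n\to\infty$,
$$\ell_3(n)=4^{n/3}\big(1+O(e^{-cn})\big)\qquad\text{and}\qquad \ell_2(n)=3^{n/2}\big(1+O(e^{-cn})\big).$$
Moreover, if $k\leq 3$ and $r=r(n)$ satisfies $r^{1/n}\to\rho\in(1,\infty)$, then
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\sigma_k(n,r)=\max\{k+1,\rho^k\}.
\end{equation}
\end{theorem}

So in these dimensions linear spaces have no competitors until complete intersections overtake them. For $k\geq4$ we do not obtain the exact growth rate, but both sides of \eqref{eq:CLO} improve by exponential factors.

\begin{theorem}\label{thm:allk}
For every $k\geq 1$ there is a constant $c>0$ such that for all large $n$
$$(1-e^{-cn})\Big(1+\frac1k\Big)^{n}\leq \ell_k(n)\leq (1+e^{-cn})\,(k+1)^{n/k}.$$
\end{theorem}

Our tool is the notion of a secant profile, introduced in Section \ref{sec:profiles}. It prescribes multiplicities along the linear spaces spanned by a few of the points. For the sharp results these multiplicities are chosen larger than B\'ezout's theorem requires, which costs almost no volume when $n$ is large. Theorem \ref{thm:main} shows that the resulting divisors are nef, and Theorems \ref{thm:sharp} and \ref{thm:allk} are derived from it in Section \ref{sec:appl}. Blow ups along secant spaces were used in interpolation problems by Dumitrescu and Postinghel \cite{DP}. Differentiating a family of divisors with respect to the position of the points is an idea found in the work of Xu \cite{Xu}, of Ein, K\"uchle and Lazarsfeld \cite{EKL} and of K\"uchle \cite{Ku}.

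\paragraph{Convention and notation.}
The ground field is $\C$ and subvarieties are irreducible. We write $x_+=\max\{x,0\}$. In asymptotic statements $n$ tends to infinity through an arbitrary infinite set of integers. A sequence is \emph{exponentially small} if it is $O(e^{-cn})$ for some $c>0$. A sequence $\delta_n\in(0,1/2]$ is \emph{subexponential} if $\delta_n^{1/n}\to1$.

\section{Secant profiles}\label{sec:profiles}

For $S\subset\{1,\ldots,r\}$ let $\Lambda_S$ be the linear span of the points $p_i$ with $i\in S$. Fix $q\geq1$. Assume that $n\geq 2q$ and that the points are in linearly general position. Then $\Lambda_S\cap\Lambda_T=\Lambda_{S\cap T}$ whenever $|S|,|T|\leq q$. Let
$$Y=Y_q(n,r)\longrightarrow\P^n$$
be obtained by blowing up the points, then the strict transforms of the lines $\Lambda_{\{i,j\}}$, and so on up to $|S|=q$. We put $Y_0(n,r)=\P^n$. Let $H$ be the pull back of the hyperplane class and let $E_S$, for $1\leq |S|\leq q$, be the exceptional divisors. The divisor $E_i=E_{\{i\}}$ is the pull back of the corresponding divisor on $X^n_r$. In all sums below the sets indexing exceptional divisors are non-empty.

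The variety $Y$ is a wonderful model of a subspace arrangement. We use the following standard properties, see \cite{DCP,Li}.
\begin{itemize}
\item[(Y1)] The ideal of $\Lambda_S$ generates the sheaf $\calo_Y(-\sum_{T\subset S}E_T)$. Hence the projection from $\Lambda_S$ is a morphism on $Y$.
\item[(Y2)] If $|S|=s$, then
$$E_S\cong \Pi_s\times Y_{q-s}(n-s,r-s).$$
Here $\Pi_s$ is the permutohedral variety, that is, the blow up of $\Lambda_S\cong\P^{s-1}$ along all its coordinate subspaces. The second factor is built on the images of the remaining points under the projection from $\Lambda_S$. The restrictions of $H$ and of $E_T$ with $T\subsetneq S$ come from the first factor. For $T$ disjoint from $S$, the divisor $E_{S\cup T}$ restricts to the exceptional divisor $E'_T$ of the second factor. The class $H-\sum_{T\subset S}E_T$ restricts to the hyperplane class $h$ of the second factor. All other exceptional divisors miss $E_S$.
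\end{itemize}

\begin{definition}[Secant profile]
A \emph{secant profile of length $q$} is a sequence $\mu=(\mu_1,\ldots,\mu_q)$ of non-negative real numbers, extended by $\mu_0=1$ and by $\mu_s=0$ for $s>q$. Its class on $Y$ is
$$P_\mu=H-\sum_S\mu_{|S|}E_S.$$
The profile is \emph{convex} if $\Delta_a:=\mu_{a-1}-2\mu_a+\mu_{a+1}\geq0$ for all $a\geq1$.
\end{definition}

A profile is recovered from its second differences by
\begin{equation}\label{eq:recover}
\mu_s=\sum_{a=1}^{q+1}\Delta_a\,(a-s)_+\qquad(s\geq0).
\end{equation}
By (Y2), for $|S|=s$ we have $P_\mu|_{E_S}=A_\mu+B_\mu$, where
\begin{equation}\label{eq:restriction}
A_\mu=(1-\mu_s)H-\sum_{T\subsetneq S}(\mu_{|T|}-\mu_s)E_T,\qquad
B_\mu=\mu_sh-\sum_T\mu_{s+|T|}E'_T
\end{equation}
come from the first and from the second factor respectively.

The variety $\Pi_s$ is toric. Its invariant subvarieties correspond to chains of non-empty proper subsets of $S$, and the \emph{type} of such a subvariety is the set of those cardinalities in $\{1,\ldots,s-1\}$ which do not occur in the chain. We need three facts.
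\begin{itemize}
\item[(T1)] The class $A_\mu$ has degree $\Delta_a$ on an invariant curve of type $\{a\}$. Indeed, for convex $\mu$ its polytope is the permutohedron whose vertices are the permutations of $(\mu_0-\mu_1,\ldots,\mu_{s-1}-\mu_s)$, see \cite{Po}, and the general case follows by linearity. In particular $A_\mu$ is nef if $\mu$ is convex.
\item[(T2)] An invariant surface of type $\{a,b\}$ is the del Pezzo surface of degree $6$ if $|a-b|=1$, and is $\P^1\times\P^1$ otherwise. Suppose that two classes have degrees $(x,y)$ and $(x',y')$ on the curves of types $\{a\}$ and $\{b\}$. Their product on the surface is
$$xx'+2(xy'+x'y)+yy'$$
in the first case, and $xy'+x'y$ in the second.
\item[(T3)] Every effective cycle on $\Pi_s$ is rationally equivalent to an effective sum of invariant subvarieties \cite{FMSS}.
\end{itemize}

\section{The main result}

The main result says that in high dimension a convex profile gives a nef class as soon as the points leave a little volume and the secant spaces use up almost none.

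\begin{theorem}\label{thm:main}
Fix $q\geq1$ and $\rho>1$. Let $r=r(n)$ be integers with $r^{1/n}\to\rho$ and let $\mu=\mu(n)$ be convex profiles of length $q$ converging to a profile $\bar\mu$. Assume that
\begin{equation}\label{eq:decay}
\rho\,\bar\mu_{s+1}<\bar\mu_s\qquad\text{for }1\leq s\leq q
\end{equation}
and that
\begin{equation}\label{eq:volume}
r\mu_1^n\leq1-\delta_n
\end{equation}
for some subexponential sequence $\delta_n$. Then, for all large $n$ and very general points, the class $P_\mu$ is nef on $Y_q(n,r)$.
\end{theorem}

\begin{proof}
By \eqref{eq:decay} the numbers $\bar\mu_1,\ldots,\bar\mu_q$ are positive, and by \eqref{eq:volume} we have $\rho\bar\mu_1\leq1$. Hence
\begin{equation}\label{eq:small}
\rho^s\bar\mu_s<1\quad\text{for }s\geq2,\qquad \rho^{s-1}\bar\mu_s<1\quad\text{for }s\geq1.
\end{equation}
Fix an integer $t\geq2$ so large that $\lambda=1/t$ satisfies
\begin{equation}\label{eq:lambda}
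\rho^{s-1}(\bar\mu_s+2s\lambda)<1\qquad\text{for }1\leq s\leq q.
\end{equation}
We use induction on $q$. Suppose that $n$ is large and that $\wt C\subset Y$ is an irreducible curve with $P_\mu\cdot\wt C<0$. Call an index $j$ \emph{active} if $E_S\cdot \wt C>0$ for some $S$ containing $j$.

\step{Step 0 (the curve is not exceptional).}
Let $|S|=s$. The class $A_\mu$ in \eqref{eq:restriction} is nef by (T1). If $s=q$, then $B_\mu=\mu_qh$ is nef. If $s<q$, then $B_\mu=\mu_sP_{\mu'}$ for the convex profile $\mu'_a=\mu_{s+a}/\mu_s$ of length $q-s$. This profile inherits \eqref{eq:decay}. It also satisfies \eqref{eq:volume} on $Y_{q-s}(n-s,r-s)$, since $(r-s)(\mu_1')^{n-s}\to0$ by \eqref{eq:decay}. The projected points are very general, so $B_\mu$ is nef by induction.

Thus $\wt C$ lies in no $E_S$. It is the strict transform of a curve $C\subset\P^n$ contained in no $\Lambda_S$ with $|S|\leq q$, and all the numbers $E_S\cdot\wt C$ are non-negative.

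\step{Step 1 (there are at least $t$ active indices).}
Suppose that the set $T$ of active indices has fewer than $t$ elements. As $n$ is large, we can choose coordinates in which the $p_i$ with $i\in T$ are coordinate points.

For each $1\leq a\leq q+1$ there is a form of degree $a$ which does not vanish on $C$ and has multiplicity at least $(a-|S|)_+$ along $\Lambda_S$ for all $S\subset T$. If $C\not\subset\Lambda_T$, take the $a$-th power of a linear form vanishing on $\Lambda_T$ but not on $C$. If $C\subset\Lambda_T$, then by Step 0 at least $q+1$ of the coordinates $x_i$ with $i\in T$ do not vanish on $C$, and we take the product of $a$ of them.

Since $E_S\cdot\wt C=0$ for $S\not\subset T$, intersecting the strict transform of this hypersurface with $\wt C$ gives
$$a\deg C-\sum_S(a-|S|)_+\,E_S\cdot\wt C\geq0.$$
Multiply by $\Delta_a\geq 0$ and sum over $a$. By \eqref{eq:recover} we obtain $P_\mu\cdot\wt C\geq0$, a contradiction.

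From now on $T$ denotes a set of exactly $t$ active indices.

\step{Step 2 (counting forms).}
For $U\subset\{1,\ldots,r\}$ let $\call_d(U)$ be the space of forms of degree $d$ with multiplicity at least
$$\big(\mu_{|S|}+2\lambda|S\cap U|\big)\,d$$
along $\Lambda_S$ for all $S$ with $1\leq|S|\leq q$. Since $P_\mu\cdot\wt C<0$, every form in $\call_d(\emptyset)$ vanishes on $C$.

Let $|U|\leq t(q+1)$. We apply Lemma \ref{lem:count} separately to the sets $S$ which miss $U$ and to those which meet $U$. For fixed $n$ and $d\to\infty$ this gives
$$\dim\call_d(U)\geq\big(1-r\mu_1^n-\eta_n-o(1)\big)\frac{d^n}{n!},$$
where
$$\eta_n=\sum_{s=2}^q r^sn^{s-1}\mu_s^{n-s+1}+t(q+1)\sum_{s=1}^q r^{s-1}n^{s-1}(\mu_s+2s\lambda)^{n-s+1}.$$
By \eqref{eq:small} and \eqref{eq:lambda} the sequence $\eta_n$ is exponentially small.

Let $M_{d,e}$ be the number of monomials of degree at most $d$ in $n$ variables whose degree in the last $e$ variables exceeds $\lambda d$. Their degree in the other variables is less than $(1-\lambda)d$. So for $e\leq tq$ Lemma \ref{lem:count} gives
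$$M_{d,e}\leq\big(n^{tq}(1-\lambda)^{n-tq}+o(1)\big)\frac{d^n}{n!}.$$
The coefficient is again exponentially small, whereas $1-r\mu_1^n\geq\delta_n$. As $n$ is large, we can therefore fix a multiple $d$ of $t$ such that
\begin{equation}\label{eq:count}
\dim\call_d(U)>M_{d,e}\qquad\text{whenever } |U|\leq t(q+1)\text{ and }0\leq e\leq tq.
\end{equation}
This holds for all configurations in linearly general position.

\step{Step 3 (moving the points).}
The points are very general and there are only countably many families of curves. Hence $\wt C$ deforms in a family dominating the space of configurations $p=(p_1,\ldots,p_r)$. Over a suitable small connected open set $\Omega$ of configurations we obtain a holomorphic family of smooth connected curves $\Gamma\to\Omega$, whose fibres are the normalizations of curves $\wt C_p\subset Y_p$. These curves lie in no exceptional divisor and have the same intersection numbers as $\wt C$. Let $\nu:\Gamma\to\P^n$ be the induced map.

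Choose an affine chart $\C^n$ which contains the points and meets the curves. We may assume that the family is equivariant under small simultaneous translations of all points. To achieve this, restrict the family to the configurations with $p_1$ fixed and extend it again by translations.

Let $j\in T$ and choose $S\ni j$ with $E_S\cdot\wt C>0$. Let $\pi:Y_p\to\P^{n-|S|+1}$ be the projection from $\Lambda_{S\setminus\{j\}}$; for $S=\{j\}$ this is the blow down. As a rational map on $\P^n$ it does not depend on $p_j$. By (Y1) it sends $E_S$ to the point $\pi(p_j)$, so $\pi(\wt C_p)$ contains $\pi(p_j)$. When only $p_j$ moves, the sets $\pi(\wt C_p)$ therefore cover an open subset of $\P^{n-|S|+1}$. By Sard's theorem, at a general point of $\Gamma$ the derivative of $\nu$ with respect to $p_j$ and a fibre coordinate $w$ has rank at least $n-q+1$.

Choose a point $(p^0,w^0)$ of $\Gamma$, mapping into $\C^n$, at which this holds for all $j\in T$. We also require that each of the finitely many spaces $\call_d(U)$ has constant dimension near $p^0$. Take $w$ invariant under translations and put
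$$y(p)=\nu(p,w^0),\qquad N_j=\operatorname{im}\frac{\partial y}{\partial p_j}(p^0)\subset\C^n.$$
Then $N_j$ has codimension at most $q$ for $j\in T$. Equivariance gives $\sum_{j=1}^r\partial y/\partial p_j=\mathrm{id}$, so $N_1+\ldots+N_r=\C^n$.

The subspace $N=\bigcap_{j\in T}N_j$ has codimension $e\leq tq$. Complete a basis $v_1,\ldots,v_{n-e}$ of $N$ to a basis of $\C^n$ by vectors $v_{n-e+a}\in N_{j_a}$, where $1\leq a\leq e$. The indices $j_a$ may repeat and may belong to $T$. Put
$$U=T\cup\{j_1,\ldots,j_e\},$$
so that $|U|\leq t(q+1)$.

\step{Step 4 (differentiation).}
Let $f$ be a non-zero element of $\call_d(U)$ for the configuration $p^0$, regarded as a polynomial on $\C^n$. Extend it to a holomorphic family $f_p\in\call_d(U)$. The equations of $\Lambda_S$ can be chosen to depend only on the points $p_i$ with $i\in S$. Hence differentiating a family with respect to a coordinate of $p_j$ lowers its multiplicity along $\Lambda_S$ by at most one if $j\in S$, and does not lower it otherwise.

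Let $\mathcal B$ be the set of multi-indices of order at most $2\lambda d$ in each $p_j$ with $j\in U$ and of order zero in the other points. For $\beta\in\mathcal B$ we get $\partial_p^\beta f_p\in\call_d(\emptyset)$, so this polynomial vanishes at $y(p)$.

Let $g$ be the homogeneous part of lowest degree of $f$ at $y(p^0)$ and let $m\leq d$ be its degree. By Lemma \ref{lem:diff} we have
\begin{equation}\label{eq:kill}
\partial_{u_1}\cdots\partial_{u_m}g=0
\end{equation}
whenever the vectors $u_1,\ldots,u_m$ can be distributed among the spaces $N_j$, $j\in U$, with at most $2\lambda d$ of them assigned to each $j$.

Take $u_1,\ldots,u_m$ from the basis $v_1,\ldots,v_n$, with repetitions, in such a way that at most $\lambda d$ of them lie outside $N$. Those in $N$ number at most $d=t\cdot\lambda d$, so they can be distributed over $T$ with at most $\lambda d$ for each index. The others are assigned to the indices $j_a$. Thus \eqref{eq:kill} applies.

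It follows that, in the coordinates dual to $v_1,\ldots,v_n$, every monomial of $g$ has degree greater than $\lambda d$ in the last $e$ variables. The lowest degree parts of the elements of $\call_d(U)$ span a space of dimension $\dim\call_d(U)$. Hence $\dim\call_d(U)\leq M_{d,e}$, which contradicts \eqref{eq:count}.
\end{proof}

\section{Applications}\label{sec:appl}

For a $k$-dimensional subvariety $V\subset\P^n$ we write $m_i=\mult_{p_i}V$. Its strict transform $\wt V$ satisfies $H^k\cdot\wt V=\deg V$ and $(-E_i)^k\cdot\wt V=-m_i$. Recall also that $H\cdot E_i=0$ and $E_i\cdot E_j=0$ for $i\neq j$.

\subsection{Cycles with large multiplicities}

Powers of a nef class are pseudoeffective. This bounds $\sigma_k$ from below.

\begin{proposition}\label{prop:ci}
Fix $k\geq1$. Let $r^{1/n}\to\rho\in(1,\infty)$ and let $\delta_n$ be subexponential. Then for all large $n$
$$\sigma_k(n,r)\geq(1-2\delta_n)\,r^{k/n}.$$
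\end{proposition}

\begin{proof}
Define $\eps=\eps(n)$ by $r\eps^n=1-\delta_n$, so that $\eps\to1/\rho$. Since $(1-1/\rho)^2>0$, we can choose $0<\gamma<1/\rho$ and then $0<\kappa<\gamma^2/\rho$ with $1-2/\rho+\gamma/\rho-\kappa>0$. Put
$$\mu_1=\eps,\qquad \mu_s=(\gamma^{s-1}/\rho-\kappa)_+\quad\text{for }s\geq2,$$
and let $q$ be the last index with $\mu_q>0$. The limits of $\Delta_1$ and $\Delta_2$ are positive, and $\Delta_a\geq0$ for $a\geq3$. So $\mu$ is convex for large $n$. Moreover $\bar\mu_{s+1}\leq\gamma\bar\mu_s$ for $s\geq1$. By Theorem \ref{thm:main} the class $P=P_\mu$ is nef.

On $E_i$ we have $P|_{E_i}=\eps P'$, where $P'$ is the nef class of the profile $\mu'_s=\mu_{s+1}/\eps$. The limit of $\mu_s'$ is at most $\gamma^s<\rho^{-s}$. The top self-intersection of a nef class is its volume, so Lemma \ref{lem:count} yields
$$(P')^{n-1}\geq1-\sum_{s=1}^{q-1} r^sn^{s-1}(\mu'_s)^{n-s}\geq1-\delta_n$$
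for large $n$. The class $h-P'$ is effective, and $h$ and $P'$ are nef. Hence
$$-(-E_i)^k\cdot P^{n-k}=\eps^{n-k}\,h^{k-1}\cdot(P')^{n-k}\geq\eps^{n-k}(P')^{n-1}\geq(1-\delta_n)\,\eps^{n-k}.$$
In the same way $H^k\cdot P^{n-k}\leq H^n=1$.

The class $\sigma_k(n,r)H^k+\sum_i(-E_i)^k$ is non-negative on every $k$-dimensional subvariety of $X^n_r$, including those in the exceptional divisors. It is therefore non-negative on the push forward of $P^{n-k}$. This gives
$$\sigma_k(n,r)\geq(1-\delta_n)\,r\eps^{n-k}=(1-\delta_n)^2\eps^{-k}\geq(1-2\delta_n)\,r^{k/n}.\qedhere$$
\end{proof}

\subsection{Linear generation in arbitrary dimension}

\begin{proposition}\label{prop:allk}
Fix $k\geq1$, let $\delta_n$ be subexponential and let $r=\lfloor(1-\delta_n)(1+1/k)^n\rfloor$. Then $\sigma_k(n,r)\leq k+1$ for all large $n$.
\end{proposition}

\begin{proof}
For $2\leq a\leq k+1$ consider on $Y_k(n,r)$ the classes
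$$D_a=aH-\sum_S(a-|S|)_+E_S\qquad\text{and}\qquad D'_a=aH-(a-1)\sum_iE_i.$$
The class $D_a/a$ is pulled back from $Y_{a-1}(n,r)$, where it belongs to the convex profile $\mu_s=(1-s/a)_+$. For $0\leq s\leq a-1$ we have $\mu_{s+1}/\mu_s\leq k/(k+1)$, with strict inequality if $s\geq1$. So Theorem \ref{thm:main} applies with $\rho=1+1/k$, and $D_a$ is nef.

By \eqref{eq:restriction} and (T1), the class $D_s$ is numerically trivial on $E_S$ when $|S|=s\geq2$. The difference $D_a'-D_a$ involves only divisors $E_S$ with $2\leq|S|\leq a-1$. Hence
$$D_2\cdots D_{a-1}\cdot(D'_a-D_a)\equiv0.$$
Using this for $a=k+1,k,\ldots,2$ in turn we get $D_2\cdots D_{k+1}\equiv D_2'\cdots D'_{k+1}$. A subvariety $V$ of dimension $k$ lies in none of the centres, and so
$$0\leq D_2\cdots D_{k+1}\cdot\wt V=(k+1)!\deg V-k!\sum_im_i.\qedhere$$
\end{proof}

\subsection{Surfaces and threefolds}

Only the last factor in the product above comes close to the volume bound. To reach the sharp threshold we use a power of a single class. The secant spaces then contribute to the intersection number, and we choose the profile so that each contribution has the right sign.

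\begin{proposition}\label{prop:sharp}
Let $k\leq3$ and fix $0<\eps\leq(k+1)^{-1/k}$. Let $\delta_n$ be subexponential and let $r=\lfloor(1-\delta_n)\eps^{-n}\rfloor$. Then $\sigma_k(n,r)\leq\eps^{-k}$ for all large $n$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:main} with $\rho=1/\eps$ and $\mu_1=\eps$. Condition \eqref{eq:volume} holds by the choice of $r$, and \eqref{eq:decay} reads
\begin{equation}\label{eq:decay2}
\mu_{s+1}<\eps\mu_s\qquad\text{for }1\leq s\leq q.
\end{equation}
Put $L=H-\eps\sum_iE_i$. We have to show that
$$L^k\cdot\wt V=\deg V-\eps^k\sum_im_i\geq0$$
for every $V$ of dimension $k$. If $\eps\leq1/2$, then the profile $(\eps)$ of length $1$ is convex, so $L$ is nef. This covers $k=1$. From now on let $k\in\{2,3\}$ and $\eps=\frac12+u$ with $u>0$.

We shall choose a convex profile $\mu$ of length $k+1$ satisfying \eqref{eq:decay2}. Then $P=P_\mu$ is nef. If $V$ lies in one of the centres, then it is a $k$-plane, and the claim follows from $(k+1)\eps^k\leq1$. Otherwise $P^k\cdot\wt V\geq0$, the cycles $E_S\cdot\wt V$ are effective, and
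$$L^k-P^k=\sum_{|S|\geq2}\mu_{|S|}E_S\cdot Q,\qquad\text{where}\quad Q=\sum_{a=0}^{k-1}L^aP^{k-1-a}.$$
So it suffices to show that $Q$ is non-negative on all effective $(k-1)$-cycles of $E_S$ for $|S|\geq2$.

Write $P|_{E_S}=A+B$ as in \eqref{eq:restriction}. The class $B$ is nef, being the restriction of $P$ to the second factor. The class $L$ belongs to the profile $(\eps,0,\ldots,0)$. Its restriction $A_0=L|_{E_S}$ therefore comes from the first factor, and by (T1) it has degrees $-2u,\ \eps,\ 0$ on the invariant curves of types $\{1\},\{2\},\{3\}$.

\medskip\noindent
\textbf{Case $k=2$.} Here $u<0.078$. Take
$$\mu=(\eps,\ 4u,\ 13u^2).$$
The differences $\Delta_1=2u$, $\Delta_2=\frac12-7u+13u^2$ and $\Delta_3=4u-26u^2$ are positive. We have $\eps^2-4u=\frac14-3u+u^2>0$ and $13u/4<\eps$, which gives \eqref{eq:decay2}. Now
$$Q|_{E_S}=(A_0+A)+B.$$
The class $A_0+A$ has degrees $0$ and $\eps+\Delta_2$ on the invariant curves. Hence $Q|_{E_S}$ is nef.

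\medskip\noindent
\textbf{Case $k=3$.} Here $u<0.13$, because $0.63^3>1/4$. Take
$$\mu=(\eps,\ 3u,\ 13u^2,\ 39u^3).$$
Then
$$\Delta_1=u,\qquad\Delta_2=\tfrac12-5u+13u^2,\qquad\Delta_3=u(3-26u+39u^2),\qquad\Delta_4=13u^2(1-6u).$$
The functions $\Delta_2$ and $\Delta_3/u$ decrease on $(0,0.13]$, so $\Delta_2\geq0.0697$ and $\Delta_3\geq0.27u$. Thus $\mu$ is convex. Condition \eqref{eq:decay2} follows from
$$\eps^2-3u=\tfrac14-2u+u^2>0\qquad\text{and}\qquad 3u<\tfrac{13}{3}u<\eps.$$
On $E_S$ we have
\begin{equation}\label{eq:Q}
Q|_{E_S}=R+(A_0+2A)\,B+B^2,\qquad\text{where}\quad R=A_0^2+A_0A+A^2.
\end{equation}
The class $A_0+2A$ has degrees $0$, $\eps+2\Delta_2$ and $2\Delta_3$ on the invariant curves, so it is nef. The last two terms of \eqref{eq:Q} are therefore products of nef classes.

The class $R$ comes from $\Pi_{|S|}$. By the projection formula and (T3) it remains to evaluate $R$ on invariant surfaces, which we do by (T2). On a surface of type $\{2,3\}$ all degrees of $A_0$ and $A$ are non-negative, so $R\geq0$. On a surface of type $\{1,3\}$ we get $R=0-2u\Delta_3+2u\Delta_3=0$. On a surface of type $\{1,2\}$ we get
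$$A_0^2=\tfrac14-3u-3u^2,\qquad A_0A=u+\big(\tfrac12-3u\big)\Delta_2,\qquad A^2=u^2+4u\Delta_2+\Delta_2^2.$$
Hence
$$R=\tfrac14-2u-2u^2+\big(\tfrac12+u\big)\Delta_2+\Delta_2^2\geq\tfrac14-2u-2u^2+0.0697\big(\tfrac12+u\big)+0.0697^2.$$
The right hand side is decreasing in $u$, and at $u=0.13$ it exceeds $0.004$.
\end{proof}

\begin{remark}
This argument stops at $k=3$. On $E_{\{i,j\}}$ the coefficient of $B^{k-2}$ in $Q$ is $A_0+(k-1)A$, a class of degree $k(1-2\eps)+(k-1)\mu_2$. As $\mu_2<\eps^2$, this degree can be non-negative only if $1/\eps>1+1/\sqrt k$. For $k=4$ the sharp value would be $1/\eps=5^{1/4}=1.495\ldots$, just below $3/2$. We do not know whether $\ell_k(n)^{1/n}\to(k+1)^{1/k}$ for $k\geq4$.
\end{remark}

\subsection{The threshold}

\begin{proof}[Proof of Theorems \ref{thm:sharp} and \ref{thm:allk}]
Let $\delta_n$ be subexponential and put $r=\lceil(1+\delta_n)(k+1)^{n/k}\rceil$. Then
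$$r^{k/n}\geq(k+1)\Big(1+\frac{\delta_n}{2n}\Big).$$
Proposition \ref{prop:ci}, applied with the subexponential sequence $\delta_n/(8n)$, gives
$$\sigma_k(n,r)\geq(k+1)\Big(1-\frac{\delta_n}{4n}\Big)\Big(1+\frac{\delta_n}{2n}\Big)>k+1$$
for large $n$. Together with Remark \ref{rem:ratio} and Proposition \ref{prop:allk} this shows that
\begin{equation}\label{eq:both}
\big\lfloor(1-\delta_n)(1+1/k)^n\big\rfloor\leq\ell_k(n)<(1+\delta_n)(k+1)^{n/k}
\end{equation}
for large $n$. If $k\leq3$, then Proposition \ref{prop:sharp} with $\eps=(k+1)^{-1/k}$ allows us to replace $(1+1/k)^n$ by $(k+1)^{n/k}$ on the left.

A non-negative sequence which is not exponentially small exceeds $2\delta_n$ on some infinite set of integers, for a sequence $\delta_n$ which is subexponential on that set. Since \eqref{eq:both} holds for every such set and every such sequence, the relative errors in both bounds are exponentially small. This proves Theorem \ref{thm:allk} and the first assertion of Theorem \ref{thm:sharp}.

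Finally let $k\leq3$ and $r^{1/n}\to\rho$. Linear spaces and Proposition \ref{prop:ci} show that the lower limit of $\sigma_k(n,r)$ is at least $\max\{k+1,\rho^k\}$. If $0<\eps<\min\{(k+1)^{-1/k},1/\rho\}$, then $r\leq\lfloor\eps^{-n}/2\rfloor$ for large $n$, and so $\sigma_k(n,r)\leq\eps^{-k}$ by Proposition \ref{prop:sharp}. Letting $\eps$ tend to the minimum we obtain \eqref{eq:limit}.
\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{lem:count}
Fix integers $0\leq e<n$ and a real number $x\geq0$. As $d\to\infty$, the number of monomials of degree at most $d$ in $n$ variables whose degree in the first $n-e$ variables is less than $xd$ is at most
$$\Big(\binom ne x^{n-e}+o(1)\Big)\frac{d^n}{n!}.$$
The same bound holds for the number of conditions imposed on forms of degree $d$ by multiplicity at least $xd$ along an $e$-plane in $\P^n$.
\end{lemma}

\begin{proof}
There are $(xd)^{n-e}/(n-e)!+O(d^{n-e-1})$ choices for the first $n-e$ exponents, and at most $\binom{d+e}{e}$ choices for the others. This gives the first assertion. For the second, choose affine coordinates in which the $e$-plane is the zero set of the first $n-e$ variables. The conditions then say that the coefficients of the monomials just counted vanish.
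\end{proof}

\begin{lemma}\label{lem:diff}
Let $\Omega\subset\C^M$ be open, let $y:\Omega\to\C^n$ be holomorphic and let $f_p$, $p\in\Omega$, be a holomorphic family of polynomials on $\C^n$. Let $\mathcal B\subset\N^M$ contain, with each of its elements, all componentwise smaller ones. Assume that
$$(\partial_p^\beta f_p)(y(p))=0\qquad\text{for all }\beta\in\mathcal B\text{ and }p\in\Omega.$$
Let $p^0\in\Omega$ be a point with $f_{p^0}\neq0$, and let $g$ be the homogeneous part of lowest degree of $f_{p^0}$ at $y(p^0)$. Then the polynomial $g\circ dy_{p^0}$ on $\C^M$ contains no monomial with exponent in $\mathcal B$.
\end{lemma}

\begin{proof}
Put $F(p,p')=f_p(y(p'))$. By assumption $\partial_p^\beta F$ vanishes on the diagonal of $\Omega\times\Omega$ for all $\beta\in\mathcal B$. The vector fields $\partial_p+\partial_{p'}$ are tangent to the diagonal. Expanding
$$\partial_{p'}^\beta=\big((\partial_p+\partial_{p'})-\partial_p\big)^\beta,$$
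we see that $\partial_{p'}^\beta F$ vanishes on the diagonal too. So the Taylor series of $f_{p^0}\circ y$ at $p^0$ contains no monomial with exponent in $\mathcal B$. Its homogeneous part of degree $\deg g$ is $g\circ dy_{p^0}$.
\end{proof}

\end{document}
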